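\documentclass[12pt,draftclsnofoot,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{The Computation-Communication Tradeoff of Cascaded Coded Distributed Computing on General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded distributed computing (CDC) uses redundant Map computations to lower the Shuffle traffic of MapReduce. The optimal tradeoff of Li {\em et al.} assumes identical nodes and a symmetric assignment of Reduce functions, and later designs beat it by dropping these assumptions. In this paper we bound what any design can achieve. Let node $k$ store a fraction $\mu_k$ of the files, and let each Reduce function be computed at $s$ nodes. We show that the tradeoff is governed by the storage odds $\mu_k/(1-\mu_k)$. Let $\gamma$ be the sum of the odds divided by $s$, corrected for nodes that compute every function, and let $L^*$ be the least load over all file mappings, function assignments and Shuffle codes, linear or not. We prove that 1) $|1/L^*-\gamma|\le 2/(1-\max_k\mu_k)$ on every network; 2) $\gamma L^*\to1$ whenever $\gamma$ and the total storage grow, uniformly over all storage profiles; and 3) $L^*\ge 3/(4(1+\gamma))$, where the constant is sharp. It follows that changing the function assignment improves the homogeneous tradeoff of Li {\em et al.} by an asymptotic factor of at most $4/3$, and this factor is attained. We also treat arbitrary limits on the Reduce work of each node, and we determine the optimal load of every prescribed function assignment within a universal constant factor. The main tool is a node-by-node converse derived from the minimum-norm base of an entropy polymatroid.
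\end{abstract}

\section{Introduction}
A MapReduce job \cite{dean} turns input files into intermediate values (IVs), shuffles the IVs among the nodes, and reduces them to outputs. Li {\em et al.} \cite{li} showed that mapping each file at $r$ out of $K$ identical nodes lowers the Shuffle load to $\frac1r(1-\frac rK)$, and that this is optimal. They also solved the {\em cascaded} problem, in which each Reduce function is computed $s$ times, under the requirement that all sets of $s$ nodes share equally many functions.

Woolsey, Chen and Ji \cite{wcj} found that this requirement matters. Their hypercuboid design for $r=s$ beats the load of \cite{li} on homogeneous networks when $r=2$, and it extends to a class of heterogeneous networks. Zhang {\em et al.} \cite{zhang} beat the load of \cite{li} for many more parameters. The converses in \cite{wcj,zhang} hold for the file mapping and function assignment of the respective design, and the converse of Cheng {\em et al.} \cite{cheng} holds for one-shot linear delivery. They leave open how far the load can fall.

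For heterogeneous networks, the limit has been open even for $s=1$. Kiamari {\em et al.} \cite{kiamari} solved the case of three nodes with equal Reduce loads. Xu and Tao \cite{xutao} gave a scheme for arbitrary storage and compared it with the homogeneous optimum. Xu, Shao and Tao \cite{xst} gave linear programming bounds that meet on nearly homogeneous and group-wise homogeneous networks. The bounds of \cite{wcj1,wang} fix the mapping and the assignment. Both \cite{wcj} and \cite{wcj1} name the performance limit of heterogeneous networks as an open problem.

{\em Contributions:} We determine this limit asymptotically, for arbitrary storage profiles and for every $s$. Write $\rho_k=\mu_k/(1-\mu_k)$, where $\mu_k$ is the fraction of the files that node $k$ can store. The homogeneous load $\frac1r(1-\frac rK)$ equals $1/\sum_k\rho_k$, and we show that this is the form of the tradeoff that survives on general networks. At a small load $L$, node $k$ can be supplied with the IVs of about a fraction $L\rho_k$ of the functions. No design gains more than a vanishing amount in total over this rule.

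The results go beyond the works above in the following ways.
\begin{itemize}
\item Our converse holds for all file mappings, all function assignments and all Shuffle codes, with arbitrary storage and computing limits at the nodes (Theorem~\ref{th:conv}). Its error term is attained on an infinite family of networks.
\item With a free function assignment, we find $1/L^*$ within an additive constant when the $\mu_k$ stay away from $1$. The characterization is asymptotically exact when the load is small and the total storage is large, and also when all $\mu_k$ are small. On large networks outside these regimes it holds within a factor $4/3$ (Theorem~\ref{th:free}).
\item We answer the question raised by \cite{wcj} of how far the tradeoff of \cite{li} can be broken. On large homogeneous networks the largest possible saving is $25\%$ (Corollary~\ref{cor}).
\item For every prescribed assignment, with arbitrary overlaps among the nodes, we find the optimal load within a universal factor (Theorem~\ref{th:fixed}).
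\end{itemize}
The converse is the main new ingredient. The schemes adapt ideas from \cite{li,xutao,zhang,man}, as indicated where they appear.

Section~\ref{sec:model} defines the problem and Section~\ref{sec:scheme} describes the schemes. Section~\ref{sec:main} states their loads and the converses. Section~\ref{sec:disc} compares the results with earlier designs, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\paragraph*{Notation Convention}
We write $[n]=\{1,\dots,n\}$ and $|\cdot|$ for cardinality. For a function $z$ on a finite set, $z(\mc E)=\sum_{e\in\mc E}z(e)$.

\section{Network Model and Problem Formulation}\label{sec:model}
We use the model of \cite{li,wcj}. There are $K$ nodes, $N$ files and $Q$ functions. Function $q$ needs one IV $v_{q,n}$ from each file $n$. The $QN$ IVs are independent and uniform on $\{0,1\}^T$. Node $k$ stores the files in $\mc M_k\subseteq[N]$ and computes all their IVs. It is assigned the functions in $\mc W_k\subseteq[Q]$, and $\omega_k=|\mc W_k|/Q$ is its {\em Reduce load}. Every file is stored at least once, and every function is assigned to exactly $s$ nodes.

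In the Shuffle phase, each node broadcasts an arbitrary function of its own IVs. From the broadcasts and its own IVs, node $k$ must recover $v_{q,n}$ for all $q\in\mc W_k$ and $n\in[N]$. The communication load $L$ is the total number of broadcast bits divided by $QNT$.

A network is given by $s$ and by rational storage limits $\mu_k\in(0,1)$ and computing limits $c_k\in[0,1]$. We assume that $r:=\sum_k\mu_k\ge1$ and $\sum_kc_k\ge s$.
\begin{defn}
The optimal load $L^*$ is the infimum of $L$ over all $N,Q,T$, all file mappings with $|\mc M_k|\le\mu_kN$, all function assignments with $\omega_k\le c_k$, and all Shuffle codes.
\end{defn}

The assignment is called {\em free} if all $c_k=1$. Taking $\sum_kc_k=s$ prescribes the Reduce loads. Define
\begin{equation}
\rho_k=\frac{\mu_k}{1-\mu_k},\qquad F(\theta)=\sum_{k=1}^K\min\{c_k,\theta\rho_k\},\qquad \kappa=\min\Big\{r,\frac r{r-1}\Big\}\le2,
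\end{equation}
with $\kappa=1$ if $r=1$. Number the nodes so that $\mu_1\ge\dots\ge\mu_K$, and put
\begin{equation}\label{eq:gamma}
\gamma=\min_{0\le j<s}\ \frac1{s-j}\sum_{k>j}\rho_k .
\end{equation}
For a free assignment, $F(\theta)=\min_{0\le j\le K}(j+\theta\sum_{k>j}\rho_k)$, so $F(1/\gamma)=s$. If $s\rho_1\le\sum_k\rho_k$, which always holds for $s=1$, then $\gamma=\frac1s\sum_k\rho_k$.

\section{Odds-Proportional Approach for Cascaded CDC}\label{sec:scheme}
We start with a homogeneous example, which will turn out to be extremal. We then give the general scheme and two variants for loads that are not small.

\subsection{Homogeneous Example}
\begin{example}\label{ex}
This is a slight modification of a scheme in \cite{zhang}. Let $m\ge2$, $K=ms$ and $\mu_k=1-1/m$, so that $r=(m-1)s$ and $\gamma=m(m-1)$. Split the nodes into $m$ groups of size $s$ and the functions into $m$ equal batches. Assign batch $i$ to every node of group $i$.

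Each node {\em owns}, and stores, $N/K$ files. A fraction $1/r$ of these is stored nowhere else, and the owner broadcasts their IVs. The remaining files of the owner are cut into $m$ equal parts, and part $i$ is also stored at all nodes outside group $i$. Each node stores at most a fraction $\frac1K+(1-\frac1r)\frac rK=\mu_k$ of the files.

The owner sends the XOR, over $i\in[m]$, of the IVs of batch $i$ on part $i$. A node in group $i$ knows every term except the $i$-th, which is the one it needs. Hence $L\le1/m^2+1/r$.
\end{example}

\subsection{General Achievable Scheme}
Fix a rational $\theta$ with $F(\theta)\ge s$. We take $N$ and $Q$ so that all set sizes below are integers.

{\bf Function Assignment}: Put $\omega_k=s\min\{c_k,\theta\rho_k\}/F(\theta)$. Arrange the functions on a cycle, and give the nodes consecutive arcs of lengths $\omega_kQ$. The arcs wind around the cycle $s$ times, so each function goes to $s$ distinct nodes.

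{\bf Owner File Mapping}: Put $\pi_k=\mu_k/r$ and $\nu_k=(\mu_k-\pi_k)/(1-\pi_k)$. Node $j$ owns a fraction $\pi_j$ of the files. For each $\mc T\subseteq[K]\setminus\{j\}$, a fraction
\[
P_j(\mc T)=\prod_{k\in\mc T}\nu_k\prod_{k\notin\mc T\cup\{j\}}(1-\nu_k)
\]
of these files is stored exactly at $\mc T\cup\{j\}$. Node $k$ then stores a fraction $\pi_k+(1-\pi_k)\nu_k=\mu_k$ of all files, and
\begin{equation}\label{eq:odds}
\frac{\nu_k}{1-\nu_k}=\frac{r-1}{r}\,\rho_k .
\end{equation}

{\bf XOR Shuffle Method}: Fix an owner $j$ and a nonempty $\mc C\subseteq[K]\setminus\{j\}$. For $k\in\mc C$, consider the string of IVs of the functions $\mc W_k$ on the files owned by $j$ and stored exactly at $(\mc C\setminus\{k\})\cup\{j\}$. Node $j$ sends the XOR of these strings, padded with zeros. Each node of $\mc C$ knows all of them except its own.

\begin{remark}
For $s=1$ this is the scheme of Xu and Tao \cite{xutao}, which builds on decentralized caching \cite{man}, with a different choice of the $\pi_k$. The idea of choosing Reduce loads that equalize the XORed strings is also theirs. Our choice of $\pi_k$ scales all the odds by the same factor in (\ref{eq:odds}).
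\end{remark}

\subsection{Two Variants for Larger Loads}
When the load is not small, it pays to use the fact that several nodes want the same IV. We use the following standard operation, with $T$ large enough. If a sender knows a block of symbols and each receiver misses at most $d$ of them, then $d$ parity symbols of a systematic MDS code give the whole block to every receiver. We call this a {\em block multicast}.

{\bf Independent Design}: Use the Owner File Mapping. Give the functions reducer sets $\mc S$ in the proportions of a random set that contains each node $k$ independently with probability
\[
\omega_k'=\min\{1,(1+\epsilon)\rho_k/\gamma\}.
\]
Functions with $|\mc S|<s$ are dummies whose IVs are zero. For each owner $j$ and each $\mc C\subseteq[K]\setminus\{j\}$, form the block of IVs whose file is owned by $j$, with further storage set $\mc T$, and satisfies $(\mc S\setminus\{j\})\cup\mc T=\mc C$. Node $j$ multicasts this block to $\mc C$. Finally, discard the dummies and trim the other reducer sets to size $s$.

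{\bf Weighted Design} ($r$ an integer): The maximum-entropy distribution on $r$-sets with inclusion probabilities $\mu_k$ has the form $P(\mc T)\propto\prod_{k\in\mc T}y_k$ with all $y_k>0$ \cite{cdl}. Map the files according to $P$. Assign the functions according to the distribution $P'(\mc S)\propto\prod_{k\in\mc S}y_k$ on $s$-sets. Group the IVs by the pair $(\mc I,\mc J)$, where $\mc I=\mc S\cap\mc T$ and $\mc J=(\mc S\cup\mc T)\setminus\mc I$.

If $\mc I\ne\emptyset$, a node of $\mc I$ multicasts the group to $\mc J$. If $\mc I=\emptyset$, we proceed as in \cite{li}. Each IV is cut into $r$ segments, one for each node that has it, and every node of $\mc J$ multicasts its block of segments to the others.

\section{Achievable Communication Load and Optimality}\label{sec:main}
\subsection{Achievable Communication Load}
\begin{theorem}\label{th:ach}
\begin{itemize}
\item[(a)] Every function assignment with $\omega_k\le\theta\rho_k$ for all $k$ can be served with load at most $\kappa\theta$. In particular,
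\begin{equation}\label{eq:ach}
F(\theta)\ge s\quad\Longrightarrow\quad L^*\le\kappa\theta .
\end{equation}
\item[(b)] Let the assignment be free. Put $\omega_k^\circ=\min\{1,\rho_k/\gamma\}$ and $\Delta=\sum_k\omega_k^\circ(1-\omega_k^\circ)$. If $r>1$ and $\Delta\ge1$, then
\[
L^*\le\frac r{r-1}\cdot\frac{(1+2\Delta^{-1/3})^2}{1+\gamma}.
\]
\item[(c)] If the assignment is free and $r$ is an integer, then $L^*\le(1+\mu_1)\frac s{r+s-1}$. The factor $1+\mu_1$ can be omitted when $s\le r$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\subsection{Optimality}
The main result bounds the Reduce load of each node by its own odds, up to a small allowance that all nodes share.

\begin{theorem}\label{th:conv}
For any scheme with load $L$, there are numbers $\beta_k\ge0$ with $\sum_k\beta_k\le sL$ such that
\begin{equation}\label{eq:node}
\Big(1-\frac1{4b}\Big)\omega_k\le L\rho_k+b\beta_k\qquad\text{for all }k\in[K]\text{ and all }b\ge1 .
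\end{equation}
Consequently, every network with $L^*\le1/4$ satisfies
\begin{equation}\label{eq:region}
F(L^*)\ge\big(1-\sqrt{L^*}\big)\,s .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{remark}
Inequalities (\ref{eq:ach}) and (\ref{eq:region}) match up to the factors $\kappa$ and $\lambda=1/(1-\sqrt{L^*})$, whatever the storage and computing limits. For instance, if each $c_k$ may be raised to $\lambda c_k\le1$, then the general scheme attains the load $\kappa\lambda L^*$. Both factors tend to $1$ as $r\to\infty$ and $L^*\to0$. The proof of Theorem~\ref{th:conv} uses only the total number of bits sent. It therefore also covers interactive shuffles, and shuffles aided by a server that knows every IV.
\end{remark}

For a free assignment we obtain the load itself. Define
\[
\Phi(\gamma)=\begin{cases}\frac43(1+\gamma),&\gamma\le2,\\[2pt] \gamma+\frac12+\sqrt{\gamma+\frac14},&\gamma\ge2.\end{cases}
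\]

\begin{theorem}\label{th:free}
Every network with a free assignment satisfies the following.
\begin{itemize}
\item[(a)] $\big(1-\frac1r\big)\gamma\le1/L^*\le\Phi(\gamma)$. Hence $\gamma L^*\to1$ along any sequence of networks with $r,\gamma\to\infty$.
\item[(b)] $|1/L^*-\gamma|\le2/(1-\mu_1)$.
\item[(c)] $\frac34\le(1+\gamma)L^*\le3$. The upper bound improves to $1+o(1)$ as $r,\Delta\to\infty$.
\item[(d)] $L^*\ge(1-\mu_1)^2\frac s{r+s-1}$. Hence, for integer $r$, we have $L^*=(1+O(\mu_1))\frac s{r+s-1}$ uniformly in all other parameters.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:free}.
\end{IEEEproof}

\begin{remark}
Suppose that the nodes come in a fixed number of storage types in fixed proportions, and let $K\to\infty$. If $s=o(K)$, then $\gamma\to\infty$ and part (a) is asymptotically exact. If $s/K$ tends to a limit in $(0,1)$, then $\Delta=\Theta(K)$ and part (c) gives $L^*$ within a factor $4/3+o(1)$.
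\end{remark}

Sometimes the sets $\mc W_k$ are dictated by the application. Let $L^*(\mc W)$ be the optimal load for these sets over all $N$, $T$, file mappings and Shuffle codes. The functions may now have different numbers of reducers.

\begin{theorem}\label{th:fixed}
For every storage profile and every assignment $\mc W$,
\[
\frac{\Lambda}{6}\le L^*(\mc W)\le\kappa\Lambda,\qquad\text{where}\quad
\Lambda=\frac1Q\min_{\mc B\subseteq[Q]}\Big(|\mc B|+\max_k\frac{|\mc W_k\setminus\mc B|}{\rho_k}\Big).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

\subsection{Optimality Example}
\begin{example}\label{ex:opt}
For the network of Example~\ref{ex}, we have $\Phi(\gamma)=m^2$. Theorem~\ref{th:free}(a) then gives
\[
\frac1{m^2}\le L^*\le\frac1{m^2}+\frac1r .
\]
Thus $L^*\to1/m^2$ as $s\to\infty$. In the limit, the bound $\Phi$ is attained. So is (\ref{eq:region}), because $F(1/m^2)=(1-1/m)s$. The case $m=2$ shows that the constant $3/4$ in Theorem~\ref{th:free}(c) is sharp.

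The example also suggests the proof of the converse. Charge each transmitted bit to the IVs that it carries. Node $k$ can profit only from bits charged to IVs that it stores or wants. If the charge were spread evenly over the files, the stored IVs would carry a load $L\mu_k$, and the wanted IVs some load $\beta_k$. We would get $\omega_k(1-\mu_k)\le L\mu_k+\beta_k$, in which the odds appear. In general, the charge cannot be spread evenly, and it may concentrate on the files that node $k$ stores. Appendix~\ref{app:conv} spreads it as evenly as the code allows. The decoding constraint then holds separately on each set of least charged files, and this is enough.
\end{example}

\section{Discussions}\label{sec:disc}
We first compare $L^*$ with the load of \cite{li}. For $\mu_k=r/K$ with integer $r$, that load is
\begin{equation}\label{eq:L1}
L_1(r,s)=\E\Big[\frac{Y}{Y+r-1}\Big],
\end{equation}
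where $Y=|\mc S\setminus\mc T|$ for an independent uniform $s$-set $\mc S$ and $r$-set $\mc T$, and $0/0=0$.

\begin{corollary}\label{cor}
For a homogeneous network with integer $r<K$ and a free assignment,
\[
1\le\frac{L_1(r,s)}{L^*}\le\min\Big\{\frac43\cdot\frac r{r-1},\ \Big(1-\frac rK\Big)^{-2}\Big\}.
\]
Moreover, $\limsup_{K\to\infty}\max_{r,s}L_1(r,s)/L^*=4/3$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

\subsection{Homogeneous Cascaded CDC}
By Corollary~\ref{cor}, a better assignment gains a constant factor on large networks only if each node stores a constant fraction of the files. The extreme case is $r=s=K/2$. There the hypercuboid load of \cite{wcj} tends to $1/2$, the load of \cite{li} tends to $1/3$, and the optimum tends to $1/4$.

When the nodes are small, the hypercuboid is nearly optimal. Its load is below $r/(2r-1)$ by \cite[Theorem 1]{wcj}. Theorem~\ref{th:free}(d) therefore places it within a factor $(1-\mu_1)^{-2}$ of the best of all designs, on heterogeneous networks as well.

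\subsection{Heterogeneous Cascaded CDC}
The works \cite{wcj,xutao,wcj1} observed that unequal storage can lower the load. Our results measure this effect. The function $\mu/(1-\mu)$ is convex, so as long as $s\rho_1\le\sum_k\rho_k$, equal storage gives the smallest $\gamma$ for a given $K$ and $r$.

For example, let $s=1$, and let half of the nodes have $\mu_k=0.9$ and the other half $\mu_k=0.1$. With a free assignment, Theorem~\ref{th:free}(b) gives $|1/L^*-41K/9|\le20$. The homogeneous network with the same total storage has $1/L^*\approx K$. If equal Reduce loads $c_k=1/K$ are imposed on the heterogeneous network, then (\ref{eq:ach}) and (\ref{eq:region}) give $L^*=(9+o(1))/K$. In this example, the choice of Reduce loads is worth a factor of $41$.

For $r=s$, the Weighted Design has $P'=P$, so the outputs of one job are placed as the next job needs its inputs. Its load is at most $r/(2r-1)$. This extends the guarantee of \cite{wcj} to all storage profiles with integer $r$.

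We have not optimized $N$ and $Q$, which are at least exponential in $K$ for a general profile. They can be kept bounded when a fixed network is replicated and $s$ grows in proportion. Replication preserves $\gamma$, and additional copies of a node can mirror it without transmitting. So one finite design serves all further multiples of a network at the same load.

\section{Conclusion}\label{sec:concl}
The tradeoff of cascaded CDC on general networks is governed by the storage odds of the nodes. With a free assignment, the optimal load is asymptotic to $1/\gamma$ when $r$ and $\gamma$ are large, and it is never below $\frac34/(1+\gamma)$. With computing limits, the same rule holds node by node up to a vanishing allowance. Two questions remain open. One is the exact limit inside the factor $4/3$ when neither the load nor the storage fractions vanish. The other is the least number of files needed to approach the optimum on a general network.

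\appendices

\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}
{\em (a)} Use the Owner File Mapping. Sending each missing IV separately to each node that wants it costs
\[
\sum_k\omega_k(1-\mu_k)\le\theta\sum_k\mu_k=\theta r .
\]
If $r>1$, we may use the XOR Shuffle Method instead. By (\ref{eq:odds}), the string for node $k$ in the message $(j,\mc C)$ has normalized length
\[
\omega_k\pi_jP_j(\mc C\setminus\{k\})=\omega_k\frac{1-\nu_k}{\nu_k}\,\pi_jP_j(\mc C)\le\frac{r}{r-1}\,\theta\,\pi_jP_j(\mc C).
\]
Summing over $j$ and $\mc C$ gives a load of at most $\theta r/(r-1)$. This proves the first claim. Applying it to the assignment of Section~\ref{sec:scheme}, with rational values decreasing to $\theta$, gives (\ref{eq:ach}).

{\em (b)} Use the Independent Design with a rational $\epsilon\in(0,1]$, and count the dummy functions for now. For a uniformly chosen IV with a given owner, the pairs of events $(k\in\mc S,\,k\in\mc T)$ are independent across nodes. Hence a node $k\in\mc C$ misses the following fraction of the block $(j,\mc C)$:
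\[
\frac{\omega_k'(1-\nu_k)}{\omega_k'(1-\nu_k)+\nu_k}\le\frac t{1+t},\qquad t=\frac{(1+\epsilon)r}{(r-1)\gamma}.
\]
The blocks partition the IVs. Every node that wants an IV and lacks it is a receiver of the block containing it. After the dummies are discarded, the load is therefore at most
\begin{equation}\label{eq:b}
\frac{(1+\epsilon)r}{r-1}\cdot\frac1{1+\gamma}\cdot\frac1{\Pr(|\mc S|\ge s)} .
\end{equation}
We have $\sum_k\omega_k^\circ=s$ and $\omega_k'=\min\{1,(1+\epsilon)\omega_k^\circ\}$. Thus
\[
\E|\mc S|-s=\sum_k\min\{1-\omega_k^\circ,\epsilon\omega_k^\circ\}\ge\epsilon\Delta,\qquad \operatorname{Var}|\mc S|\le2\Delta .
\]
Cantelli's inequality gives $1/\Pr(|\mc S|\ge s)\le1+2/(\epsilon^2\Delta)$. Letting $\epsilon\to\Delta^{-1/3}$ in (\ref{eq:b}) proves the claim.

{\em (c)} Use the Weighted Design. If $P$ or $P'$ is irrational, replace it by a nearby rational distribution, keeping the marginals of $P$, and pad with zeros. This changes the load by an arbitrarily small amount.

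Fix a group $(\mc I,\mc J)$ and put $x=|\mc I|$. The number of its IVs with given sets $(\mc S,\mc T)$ is proportional to $\prod_{k\in\mc I}y_k^2\prod_{k\in\mc J}y_k$. So all splits of $\mc J$ into $\mc S\setminus\mc T$ and $\mc T\setminus\mc S$ carry equally many IVs. We compute the cost per IV in three cases.
\begin{itemize}
\item If $x=s$, nothing needs to be sent.
\item If $0<x<s$, each node of $\mc J$ misses a fraction $(s-x)/(r+s-2x)$ of the group, and this is the cost.
\item If $x=0$, a receiver misses a fraction $\binom{r+s-2}{s-1}/\binom{r+s-1}{s}=s/(r+s-1)$ of the segments of each sender, and this is the cost.
\end{itemize}
Since $x\le r$, we have $(s-x)/(r+s-2x)\le(s+x)/(r+s)$. If $s\le r$, the left side is even at most $s/(r+s)$. It remains to average over the IVs, using $\E x=\sum_k\omega_k\mu_k\le s\mu_1$.

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}
Fix a scheme with load $L$, and let $X$ be the collection of all transmitted bits. Put $\Omega=[Q]\times[N]$. For $\mc E\subseteq\Omega$, let $V_{\mc E}$ denote the corresponding IVs, and define
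\[
h(\mc E)=\frac1T\,I(X;V_{\mc E}\mid V_{\Omega\setminus\mc E}).
\]
Then $h(\Omega)\le LQN$. Let $\mc A_k=[Q]\times\mc M_k$ index the IVs available at node $k$, and let $\mc D_k=\mc W_k\times([N]\setminus\mc M_k)$ index those that it must decode. The first lemma is the usual decoding step of converses in CDC \cite{li,wcj}.

\begin{lemma}\label{lem:dec}
For all $k$ and $\mc E$, we have $h(\mc E)-h(\mc E\setminus(\mc A_k\cup\mc D_k))\ge|\mc E\cap\mc D_k|$.
\end{lemma}
\begin{IEEEproof}
By the chain rule, $T$ times the left side equals
\[
I(X;V_{\mc E\cap(\mc A_k\cup\mc D_k)}\mid V_{\Omega\setminus\mc E})\ \ge\ I(X;V_{\mc E\cap\mc D_k}\mid V_{\Omega\setminus\mc E},V_{\mc E\cap\mc A_k}).
\]
The last conditioning includes $V_{\mc A_k}$, which together with $X$ determines $V_{\mc D_k}$. The IVs are independent, so the right side equals $T|\mc E\cap\mc D_k|$.
\end{IEEEproof}

Next we choose the charges. The following lemma is a form of Fujishige's theorem on the minimum-norm base of a polymatroid \cite{fuj}, with the norm taken over files. We include a proof.

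\begin{lemma}\label{lem:base}
There is a function $z:\Omega\to[0,1]$ with $z(\mc E)\le h(\mc E)$ for all $\mc E$ and with the following property. Put $\ell_n=\frac1Q\sum_qz(q,n)$ and $\mc E_t=[Q]\times\{n:\ell_n\le t\}$. Then $z(\mc E_t)=h(\mc E_t)$ for all $t\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
An ordering $e_1,e_2,\dots$ of $\Omega$ defines a {\em chain vector}
\[
z'(e_i)=\frac1T\,I(X;V_{e_i}\mid V_{e_{i+1}},V_{e_{i+2}},\dots)\in[0,1].
\]
By independence, conditioning on further IVs can only increase this quantity. The chain rule therefore gives $z'(\mc E)\le h(\mc E)$ for all $\mc E$, with equality on initial segments of the ordering. Let $\mc Z$ be the convex hull of the chain vectors. All its members satisfy these inequalities and have total $h(\Omega)$.

Choose $z\in\mc Z$ to minimize $\sum_n\ell_n^2$. Let $z'$ be the chain vector of an ordering that lists the IVs by nondecreasing $\ell_n$, and let $\ell_n'$ be its file averages. By minimality, $\sum_n\ell_n(\ell_n'-\ell_n)\ge0$. Substitute $\ell_n=1-\int_0^1\mathbf 1\{\ell_n\le t\}\,dt$ for the first factor, and use $\sum_n\ell_n'=\sum_n\ell_n$. This gives
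\[
\int_0^1\big(z(\mc E_t)-z'(\mc E_t)\big)\,dt\ge0 .
\]
Each $\mc E_t$ is an initial segment, so $z'(\mc E_t)=h(\mc E_t)\ge z(\mc E_t)$. Thus the integrand vanishes almost everywhere. It is a right-continuous step function and $\mc E_1=\Omega$, so it vanishes everywhere.
\end{IEEEproof}

Fix this $z$. Define
\[
a_{k,n}=\frac1Q\sum_{q\in\mc W_k}z(q,n),\qquad \beta_k=\E\,a_{k,n},
\]
where from now on $\E$ averages over a uniform file $n$. Each function has $s$ reducers, so
\begin{equation}\label{eq:budget}
0\le a_{k,n}\le\min\{\omega_k,\ell_n\},\qquad \sum_ka_{k,n}=s\ell_n,\qquad \E\,\ell_n\le L .
\end{equation}
In particular, $\sum_k\beta_k\le sL$.

Inequality (\ref{eq:node}) is trivial if $\omega_k=0$. Fix a node $k$ with $\omega_k>0$, and drop the subscripts $k$ and $n$. Let $J$ be the indicator that node $k$ does not store the file. Put $u=\E J\ge1-\mu_k$ and $\bar u=1-u$, so that $\bar\rho:=\bar u/u\le\rho_k$.

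\begin{lemma}\label{lem:weight}
Every file with $\ell=0$ has $J=0$. For every nonnegative nonincreasing function $f$ on $(0,1]$,
\begin{equation}\label{eq:f}
\E\Big[\mathbf 1\{\ell>0\}\,f(\ell)\big(\ell(1-J)-(\omega-a)J\big)\Big]\ge0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Lemmas~\ref{lem:base} and~\ref{lem:dec} give
\[
z\big(\mc E_t\cap(\mc A_k\cup\mc D_k)\big)\ge h(\mc E_t)-h\big(\mc E_t\setminus(\mc A_k\cup\mc D_k)\big)\ge|\mc E_t\cap\mc D_k| .
\]
After division by $QN$, this reads
\[
\E\big[\mathbf 1\{\ell\le t\}\big(\ell(1-J)+aJ-\omega J\big)\big]\ge0 .
\]
Since $a\le\ell$, the case $t=0$ proves the first claim. Files with $\ell=0$ therefore contribute nothing for any $t$. On the finitely many positive values of $\ell$, the function $f$ is a nonnegative combination of the indicators $\mathbf 1\{\ell\le t\}$. This proves (\ref{eq:f}).
\end{IEEEproof}

{\bf Proof of (\ref{eq:node})}: Put $x=\ell/\omega$ and $\alpha=a/\omega$, so that $0\le\alpha\le\min\{1,x\}$. Taking $f=1$ and $f=1/\ell$ in (\ref{eq:f}) gives, respectively,
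\begin{equation}\label{eq:two}
\frac L\omega\ge u+\E[J(x-\alpha)],\qquad \bar u\ge\E\Big[J\,\frac{1-\alpha}x\Big].
\end{equation}
Let $\eta=1/(2\sqrt b)\le1/2$ and $R=(L\bar\rho+b\beta)/\omega$. It suffices to show that $R\ge1-\eta^2$.

If $\bar u=0$, the second inequality in (\ref{eq:two}) forces $\alpha=1$ for all files, so $R\ge b\ge1$. Assume now that $\bar u>0$. For any $\sigma\ge0$, (\ref{eq:two}) and $\beta/\omega\ge\E[J\alpha]$ give
\begin{equation}\label{eq:lag}
R\ge\bar u(1-\sigma^2)+\E\Big[J\Big(\bar\rho(x-\alpha)+b\alpha+\sigma^2\,\frac{1-\alpha}x\Big)\Big].
\end{equation}
Define $\psi=2\sigma\sqrt b-\sigma^2$ if $\sigma\le\sqrt b$, and $\psi=b$ otherwise. Note that $\psi\le b$. The inner bracket in (\ref{eq:lag}) is affine in $\alpha$, so we bound it at the endpoints.
\begin{itemize}
\item At $\alpha=0$, it equals $\bar\rho x+\sigma^2/x\ge2\sigma\sqrt{\bar\rho}$.
\item At $\alpha=x\le1$, it equals $bx+\sigma^2(1/x-1)$. This is always at least $2\sigma\sqrt b-\sigma^2$, and it is at least $b(x+1/x-1)\ge b$ if $\sigma^2\ge b$.
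\item At $\alpha=1\le x$, it is at least $b$.
\end{itemize}
Therefore $R\ge\min\{R_1,R_2\}$, where
\[
R_1=\bar u(1-\sigma^2)+2u\sigma\sqrt{\bar\rho}=1-\big(\sqrt u-\sigma\sqrt{\bar u}\big)^2,\qquad R_2=\bar u(1-\sigma^2)+u\psi .
\]
Choose
\[
\sigma=\max\Big\{\eta,\ \frac{\sqrt u-\eta}{\sqrt{\bar u}}\Big\}.
\]
Then $|\sqrt u-\sigma\sqrt{\bar u}|\le\eta$, so $R_1\ge1-\eta^2$. For $R_2$ there are two cases.

{\em Case 1: $\sigma>\sqrt b$.} Here $\sigma>\eta$, so $\bar u\sigma^2=(\sqrt u-\eta)^2$. Since $b\ge1$,
\[
R_2-(1-\eta^2)=(b-2)u+2\eta\sqrt u\ge u\big(b+b^{-1/2}-2\big)\ge0 .
\]

{\em Case 2: $\sigma\le\sqrt b$.} Using $2\sqrt b=1/\eta$, we find
\[
R_2-(1-\eta^2)=(\sigma-\eta)\Big(\frac{u-\eta^2}{\eta}-\sigma\Big).
\]
This is zero if $\sigma=\eta$. Otherwise $\sqrt u-\eta=\sigma\sqrt{\bar u}$, and the second factor is nonnegative provided that
\begin{equation}\label{eq:last}
\sqrt{\bar u}\,(\sqrt u+\eta)\ge\eta .
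\end{equation}
If $\sqrt{\bar u}\ge\eta$, the left side is at least $\eta(\sqrt u+\sqrt{\bar u})\ge\eta$. If $\sqrt{\bar u}<\eta$, we use $\sigma\le1/(2\eta)$, which means $\sqrt{\bar u}\ge2\eta(\sqrt u-\eta)$. The left side of (\ref{eq:last}) is then at least
\[
2\eta(u-\eta^2)\ge2\eta(1-2\eta^2)\ge\eta .
\]
This completes the proof of (\ref{eq:node}).

{\bf Proof of (\ref{eq:region})}: By (\ref{eq:node}) and $c_k\ge\omega_k$,
\[
\min\{c_k,L\rho_k\}\ge\Big(1-\frac1{4b}\Big)\omega_k-b\beta_k .
\]
Summing over $k$ gives $F(L)\ge s(1-\frac1{4b}-bL)$. By continuity, the same holds at $L^*$ for every $b\ge1$. Since $F(0)=0$, this forces $L^*>0$. Now take $b=1/(2\sqrt{L^*})$.

\section{Proof of Theorem~\ref{th:free}}\label{app:free}
Since $F(1/\gamma)=s$, Theorem~\ref{th:ach}(a) gives $L^*\le\kappa/\gamma$. This proves the first inequality in (a).

For the converses in (a)--(c), take any scheme with load $L$. Let $j$ attain the minimum in (\ref{eq:gamma}), and put $s'=s-j$. Every function has at least $s'$ reducers among the nodes $k>j$. Keep exactly $s'$ of them and release the other reducers from this function. The scheme remains valid, now with replication $s'$ and with $\omega_k=0$ for $k\le j$. We apply Appendix~\ref{app:conv} to this scheme, noting that $\sum_{k>j}\rho_k=s'\gamma$.

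{\em (a)} Summing (\ref{eq:node}) over $k>j$ and dividing by $s'$ gives
\begin{equation}\label{eq:sum}
\frac1L\le\frac{\gamma+b}{1-1/(4b)}\qquad\text{for all }b\ge1 .
\end{equation}
For $b=1$, the right side is $\frac43(1+\gamma)$. If $\gamma\ge2$, write $\gamma=m(m-1)$ with real $m\ge2$ and take $b=m/2$. The right side is then $m^2=\gamma+m=\Phi(\gamma)$.

{\em (b)} We have $\gamma\le\sum_k\rho_k\le r/(1-\mu_1)$. So the first inequality in (a) gives $1/L^*\ge\gamma-1/(1-\mu_1)$.

For the other direction, fix a node with $\omega=\omega_k>0$ and take $f(\ell)=1/(\omega+\ell)$ in (\ref{eq:f}). Jensen's inequality gives
\[
u\le\E\,\frac{\ell+aJ}{\omega+\ell}\le\frac L{\omega+L}+\E\,\frac a{\omega+\ell}.
\]
Multiply by $\omega+L$ and use $(\omega+L)/(\omega+\ell)\le1+L/\ell$. With $a/\ell=0$ when $\ell=0$, we get
\[
\omega u\le L\bar u+\E[a(1+L/\ell)].
\]
Divide by $u\ge1-\mu_1$ and sum over the nodes. By (\ref{eq:budget}), with $s'$ in place of $s$,
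\[
s'\le Ls'\gamma+\frac{2s'L}{1-\mu_1}.
\]
Hence $1/L\le\gamma+2/(1-\mu_1)$.

{\em (c)} The lower bound is (\ref{eq:sum}) with $b=1$. Broadcasting every IV has load $1$, so $L^*\le\min\{1,2/\gamma\}\le3/(1+\gamma)$. The last claim is Theorem~\ref{th:ach}(b).

{\em (d)} We use the data exchange bound of Krishnan, Natarajan and Lalitha \cite{knl}, which extends the converse of \cite{li}. Consider independent uniform bits, each held by a nonempty set $\mc T$ of nodes and wanted by a disjoint set $\mc P$. If every node transmits a function of the bits that it holds, the total traffic is at least the sum of $|\mc P|/(|\mc P|+|\mc T|-1)$ over the bits with $\mc P\ne\emptyset$.

Take any scheme, with its original replication $s$. For a uniform IV, let $\mc S$ be its reducer set and $\mc T$ its storage set, and put $Y=|\mc S\setminus\mc T|\le s$. The sets $\mc S$ and $\mc T$ are independent, so $\E Y\ge\sum_k\omega_k(1-\mu_k)\ge s(1-\mu_1)$. Also $\E|\mc T|\le r$. By the Cauchy--Schwarz inequality,
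\[
L\ge\E\,\frac Y{s+|\mc T|-1}\ge\frac{(\E Y)^2}{\E[Y(s+|\mc T|-1)]}\ge\frac{s(1-\mu_1)^2}{r+s-1}.
\]
Theorem~\ref{th:ach}(c) gives the matching upper bound.

\section{Proof of Theorem~\ref{th:fixed}}\label{app:fixed}
For the upper bound, let the owners broadcast all IVs of the functions in $\mc B$, and serve the other functions by Theorem~\ref{th:ach}(a).

For the lower bound, take any scheme with load $L$. We may assume that some $\mc W_k$ is nonempty. Lemma~\ref{lem:dec} with $\mc E=\Omega$ gives $L\ge\omega_k(1-\mu_k)$ for every $k$, so $L>0$.

Start with $\mc B=\emptyset$. While some node has $|\mc W_k\setminus\mc B|>3L\rho_kQ$, select it and add $\mc W_k$ to $\mc B$. Let $k_1,\dots,k_p$ be the selected nodes, let $d_iQ$ be the number of functions added at step $i$, and put $x_i=\mu_{k_1}+\dots+\mu_{k_i}$ and $x_0=0$. From $L\ge d_i(1-\mu_{k_i})>3L\mu_{k_i}$ we get $\mu_{k_i}<1/3$.

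Apply Lemma~\ref{lem:dec} to $k_1,k_2,\dots$ in turn, each time removing $\mc A_{k_i}\cup\mc D_{k_i}$ from $\mc E$. This gives the permutation bound of \cite[Lemma 2]{wcj} in the form
\begin{equation}\label{eq:perm}
L\ge\sum_{i\le p'}d_i(1-x_i)\qquad\text{for every }p'\le p .
\end{equation}
Suppose that $x_p>2/3$, and let $p'$ be the first index with $x_{p'}>2/3$. Then $x_{p'}<1$. For $i\le p'$,
\[
d_i(1-x_i)>3L\mu_{k_i}\Big(1-\frac{x_{i-1}}{1-\mu_{k_i}}\Big)\ge3L(x_i-x_{i-1})\Big(1-\frac32x_{i-1}\Big).
\]
The right sides sum to at least $3L\int_0^{2/3}(1-\frac32x)\,dx=L$, which contradicts (\ref{eq:perm}). Hence $x_p\le2/3$, and (\ref{eq:perm}) gives $|\mc B|\le3LQ$. By the stopping rule, $|\mc W_k\setminus\mc B|/\rho_k\le3LQ$ for all $k$. Therefore $\Lambda\le6L$.

\section{Proof of Corollary~\ref{cor}}\label{app:cor}
The scheme of \cite{li} is admissible, so $L^*\le L_1$. In (\ref{eq:L1}) we have $\E Y=s(1-r/K)=r/\gamma$. For $r\ge2$, concavity and Theorem~\ref{th:free}(c) give
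\[
L_1\le\frac{\E Y}{\E Y+r-1}\le\frac r{r-1}\cdot\frac1{1+\gamma}\le\frac43\cdot\frac r{r-1}\,L^* .
\]
Since $Y\le s$, we also have $L_1\le s/(r+s-1)\le(1-r/K)^{-2}L^*$ by Theorem~\ref{th:free}(d). Use the first bound for $r>\sqrt K$ and the second for $r\le\sqrt K$. This shows that $\max_{r,s}L_1/L^*\le4/3+O(K^{-1/2})$.

Finally, let $K$ be even and $r=s=K/2$. Then $Y/K\to1/4$ in probability, so $L_1\to1/3$. Example~\ref{ex:opt} with $m=2$ gives $L^*\to1/4$, so the ratio tends to $4/3$.

\begin{thebibliography}{99}
\bibitem{dean} J. Dean and S. Ghemawat, ``MapReduce: Simplified data processing on large clusters,'' {\em Commun. ACM}, vol.~51, no.~1, pp.~107--113, 2008.
\bibitem{li} S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, ``A fundamental tradeoff between computation and communication in distributed computing,'' {\em IEEE Trans. Inf. Theory}, vol.~64, no.~1, pp.~109--128, 2018.
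\bibitem{wcj} N. Woolsey, R.-R. Chen, and M. Ji, ``A combinatorial design for cascaded coded distributed computing on general networks,'' arXiv:2008.00581, 2020.
\bibitem{zhang} M. Zhang, Y. Wu, M. Cheng, and D. Wu, ``Order optimal cascaded coded distributed computing with low complexity and improved flexibility,'' arXiv:2307.14927, 2023.
\bibitem{cheng} M. Cheng, Y. Wu, X. Li, and D. Wu, ``Asymptotically optimal coded distributed computing via combinatorial designs,'' arXiv:2302.05826, 2023.
\bibitem{kiamari} M. Kiamari, C. Wang, and A. S. Avestimehr, ``On heterogeneous coded distributed computing,'' in {\em Proc. IEEE GLOBECOM}, 2017, arXiv:1709.00196.
\bibitem{xutao} F. Xu and M. Tao, ``Heterogeneous coded distributed computing: Joint design of file allocation and function assignment,'' arXiv:1908.06715, 2019.
\bibitem{xst} F. Xu, S. Shao, and M. Tao, ``New results on the computation-communication tradeoff for heterogeneous coded distributed computing,'' {\em IEEE Trans. Commun.}, vol.~69, no.~4, 2021.
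\bibitem{wcj1} N. Woolsey, R.-R. Chen, and M. Ji, ``A new combinatorial coded design for heterogeneous distributed computing,'' arXiv:2007.11116, 2020.
\bibitem{wang} Y. Wang and Y. Wu, ``Coded distributed computing with pre-set assignments of data and output functions,'' arXiv:2201.06300, 2022.
\bibitem{man} M. A. Maddah-Ali and U. Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' {\em IEEE/ACM Trans. Netw.}, vol.~23, no.~4, pp.~1029--1040, 2015.
\bibitem{cdl} X.-H. Chen, A. P. Dempster, and J. S. Liu, ``Weighted finite population sampling to maximize entropy,'' {\em Biometrika}, vol.~81, no.~3, pp.~457--469, 1994.
\bibitem{fuj} S. Fujishige, ``Lexicographically optimal base of a polymatroid with respect to a weight vector,'' {\em Math. Oper. Res.}, vol.~5, no.~2, pp.~186--196, 1980.
\bibitem{knl} P. Krishnan, L. Natarajan, and V. Lalitha, ``An umbrella converse for data exchange: Applied to caching, computing, and shuffling,'' {\em Entropy}, vol.~23, no.~8, 2021, arXiv:2010.10459.
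\end{thebibliography}
\end{document}
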